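\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\fl}[1]{[\![#1]\!]}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp uniqueness thresholds for stochastic damped equations]{Sharp uniqueness thresholds for stochastic damped wave and Euler--Bernoulli equations with singular H\"older drift}
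\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak uniqueness; pathwise uniqueness; regularization by noise; structural damping; counterexamples}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a positive self-adjoint operator with compact resolvent on a Hilbert space, and let $W$ be a cylindrical Wiener process. We study
\[
\partial_t^2y+\rho\Lambda^\alpha\partial_ty+\Lambda y=\Lambda^\beta C(t,\Lambda^{1/2}y,\partial_ty)+\Lambda^{-\delta}\dot W,
\]
where $C$ is $\theta$-H\"older continuous on bounded sets. For the damped wave and Euler--Bernoulli equations, in any dimension, we prove that weak uniqueness holds for every such $C$ if and only if
\[
\beta+\delta<\tfrac12\min\{\alpha,1-\alpha\}+\theta\big(\delta+\tfrac\alpha2\big).
\]
We also determine, up to two borderline cases, when pathwise uniqueness holds. Besides $\theta>2/3$, a third explicit condition is needed. Beyond it there are drifts with exponent larger than $2/3$ for which the solution is unique in law but not pathwise.
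\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when noise restores uniqueness for the structurally damped equation
\begin{equation}\label{concrete}
\partial_t^2y+\rho\Lambda^\alpha\partial_ty+\Lambda y=\Lambda^\beta C(t,\Lambda^{1/2}y,\partial_ty)+\Lambda^{-\delta}\dot W,\qquad t\in[0,T].
\end{equation}
Here $\rho>0$, $\alpha\in(0,1)$, $0\le\beta<\min\{\alpha,\frac12\}$, $\delta\ge0$, and $C$ is $\theta$-H\"older continuous on bounded sets, with $\theta\in(0,1)$. The model case is $\Lambda=(-\Delta)^k$, where $\Delta$ is the Dirichlet Laplacian on $(0,1)^d$. It gives the damped wave equation for $k=1$ and the Euler--Bernoulli equation for $k=2$. Solutions have finite energy when $\delta>\frac d{4k}-\frac\alpha2$.

Addona and Bignamini \cite[Theorems 5.3 and 5.8]{AB} proved weak uniqueness for \eqref{concrete} when
\begin{equation}\label{old}
\beta+\delta<\tfrac12\min\{\alpha,1-\alpha\},
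\end{equation}
which forces $d<2k$. They proved pathwise uniqueness when, in addition,
\[
\theta>\max\Big\{\frac23,\frac{2\delta+(2\alpha-1)\vee0}{2\delta+\alpha}\Big\}
\]
and a further series of powers of the eigenvalues of $\Lambda$ converges. We keep their framework and find the optimal conditions.

\subsection{Main results}
Throughout the paper we put $\sigma=\beta+\delta$, $\alpha_*=\min\{\alpha,1-\alpha\}$ and
\begin{gather}
\kappa=\frac{\alpha_*}2+\theta\Big(\delta+\frac\alpha2\Big)-\sigma,\qquad
\Theta=\frac1{2(1-\theta)}-1+\frac\theta2,\label{kappa}\\
\sigma_*=\min\Big\{\alpha\Theta,\ \max\Big\{(1-\alpha)\Theta,\ \theta\delta+\frac{\alpha+\theta-1}2\Big\}\Big\}.\label{sigmastar}
\end{gather}
For $\theta\ge\frac23$ and $\alpha\le\frac12$ one simply has $\sigma_*=\alpha\Theta$. In the following summary, ``holds'' means for every drift and every initial datum. ``Fails'' means for some bounded, globally $\theta$-H\"older drift.

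\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
$\kappa>0$ & weak uniqueness holds & Theorem \ref{thm:weak}\\
$\kappa\le0$ & weak and pathwise uniqueness fail & Theorem \ref{thm:noweak}\\
$\kappa>0$, $\theta>\frac23$, $\sigma<\sigma_*$ & pathwise uniqueness holds & Theorem \ref{thm:path}\\
$\theta<\frac23$ or $\sigma>\sigma_*$ & pathwise uniqueness fails & Theorem \ref{thm:nopath}\\
\hline
\end{tabular}
\end{center}

The negative statements assume that consecutive eigenvalues of $\Lambda$ have bounded ratio, as they do in the model case. Condition \eqref{old} is what $\kappa>0$ becomes at $\theta=0$. Since $\Theta>\frac56$ for $\theta>\frac23$, pathwise uniqueness holds in particular under \eqref{old} and $\theta>\frac23$ alone. We single out two further consequences.

\medskip\noindent
{\bf Space-time white noise.} Let $\delta=0$. Weak uniqueness holds exactly for $\beta<\frac12(\alpha_*+\theta\alpha)$. If $\alpha\le\frac12$ and $\theta>\frac23$, pathwise uniqueness holds in the same range.

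\medskip\noindent
{\bf Damped wave equation in higher dimension.} Let $k=1$, $\alpha=\frac12$ and $\beta=0$. Some admissible $\delta$ gives weak uniqueness if and only if $\theta>1-\frac2d$. For $d=2$, some admissible $\delta$ gives pathwise uniqueness whenever $\theta>\frac23$. For $d=3$, this is the case if and only if
\[
\theta>\frac{5-\sqrt{13}}2=0.697\ldots
\]

We do not settle pathwise uniqueness on the boundaries $\theta=\frac23$ and $\sigma=\sigma_*$. The counterexamples use time-dependent, nonlocal drifts. Thus sharpness refers to the abstract class of drifts in \cite{AB}, and Nemytskii operators may allow a larger range.

\subsection{State of the art}
For parabolic equations in Hilbert spaces, pathwise uniqueness with H\"older drift goes back to Da Prato and Flandoli \cite{DF}. Singular drifts are treated in \cite{BOS,ABOS}. Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS} use stochastic sewing to reach smoother noises without structural conditions on the drift.

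The closest sharp result is due to Lu, Yang and Li \cite{LYL}. For $dX=(-LX+L^\gamma f(X))dt+dW$, with $-L$ the Dirichlet Laplacian on an interval, they show that weak and pathwise uniqueness for all $\theta$-H\"older $f$ are both equivalent to $2\gamma<1+\theta$. This is formally our condition $\kappa>0$ for $\alpha=\frac12$, $\delta=0$ and $L=\Lambda^{1/2}$. In all these works the generator is self-adjoint and the noise acts on every coordinate, so they do not apply to \eqref{concrete}.

Damped equations with non-singular drift were studied in \cite{AMP,AB1,AB2}, and singular drifts in \cite{AB}. The exponent $\frac23$ is the classical one for finite-dimensional kinetic equations \cite{CdR}. Chen and Hao \cite{CH} lower it under mixed regularity assumptions in position and velocity. Hess-Childs and Rowan \cite{HR} construct finite-dimensional equations with additive noise that have weak but not pathwise uniqueness.

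\subsection{Main novelties and improvements}
Under \eqref{old}, the Kolmogorov equation is a perturbation of the Ornstein--Uhlenbeck one. Beyond \eqref{old} the kernel of that perturbation is not integrable, so we estimate the nonlinear transition operators directly.

For weak uniqueness we bound their finite differences of high order by Girsanov shifts. The error involves the very gradient we are estimating, and can be absorbed. High-order differences were used for densities by Debussche and Romito \cite{DR}. The way we treat the drift is related to the coupling arguments of \cite{PW,KS}.

For pathwise uniqueness we use a special case of L\^e's stochastic sewing lemma \cite{Le}, whose use for evolution equations we take from \cite{ABGS}. As in \cite{LYL}, we compare solutions on spectral bands. The new ingredient is a closed system of inequalities for the position and velocity derivatives on each band.

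The threshold $\sigma_*$ has the following heuristic explanation. A position is regularized only because it integrates a noisy velocity. The drift can make high modes, which carry little noise, integrate the same velocity. The difference between the position and this record is then almost free of noise. Theorem \ref{thm:nopath} inserts this mechanism into a random multiscale drift of the kind introduced in \cite{HR}. Theorem \ref{thm:noweak} uses a cascade in which each mode is forced by the next one, as in \cite{LYL}.

\subsection{Organization of the paper}
Section \ref{sec:not} fixes the notation. Section \ref{sec:abs} contains the hypotheses and the linear estimates. Gradient bounds for finite-dimensional Kolmogorov equations are proved in Section \ref{sec:kol} and applied in Section \ref{sec:uniq}. The counterexamples are in Section \ref{sec:non}. Appendix \ref{app} contains a compactness lemma.

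\section{Notation}\label{sec:not}

Hilbert norms are written $\|\cdot\|$, the norm of $L^2(\Omega)$ is $\|\cdot\|_2$, and the supremum norm is $\|\cdot\|_\infty$. We write $[\varphi]_\theta$ for the $\theta$-H\"older seminorm and put $\|\varphi\|_\theta=\|\varphi\|_\infty+[\varphi]_\theta$. Finite differences are
\[
\Delta_z^m\varphi(x)=\sum_{j=0}^m(-1)^{m-j}\binom mj\varphi(x+jz).
\]
The symbols $\lesssim$ and $\sim$ hide constants that depend only on the parameters, on $\Lambda$ and on the H\"older bound of the drift. They never depend on a spectral band or on a Galerkin dimension. The letter $c$ denotes a positive constant of the same kind, which may change from line to line.

\section{Abstract reformulation of the equation}\label{sec:abs}

Hypotheses (H1) and (H2) below are always in force. Together with (H3), they are the standing hypotheses of \cite{AB}.

\begin{itemize}
\item[(H1)] $U$ is a real Hilbert space with orthonormal basis $(e_n)$, and $\Lambda e_n=\mu_ne_n$ with $0<\mu_1\le\mu_2\le\dots\to\infty$. Moreover, $W=\sum_nW_ne_n$ is a cylindrical Wiener process.
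\item[(H2)] $\alpha,\theta\in(0,1)$, $\rho>0$, $\delta\ge0$, $0\le\beta<\min\{\alpha,\frac12\}$, $\sum_n\mu_n^{-\alpha-2\delta}<\infty$, and $\rho\ne2\mu_n^{1/2-\alpha}$ for all $n$.
\item[(H3)] With $H=U\times U$, the map $C:[0,T]\times H\to U$ is continuous. It is $\theta$-H\"older on bounded subsets of $H$, uniformly in time.
\end{itemize}
We also use a global version of (H3) and, for the counterexamples only, a condition on the spectrum.
\begin{itemize}
\item[(H3b)] $C:[0,\infty)\times H\to U$ is continuous and $\sup_t\|C(t,\cdot)\|_\theta\le L<\infty$.
\item[(H4)] $\sup_n\mu_{n+1}/\mu_n<\infty$.
\end{itemize}

In the variable $X=(\Lambda^{1/2}y,\partial_ty)$, equation \eqref{concrete} reads
\begin{equation}\label{eq}
dX=AX\,dt+\V C(t,X)\,dt+\G\,dW,\qquad X(0)=x\in H,
\end{equation}
where
\[
A=\begin{pmatrix}0&\Lambda^{1/2}\\-\Lambda^{1/2}&-\rho\Lambda^\alpha\end{pmatrix},\qquad
\V u=(0,\Lambda^\beta u),\qquad \G u=(0,\Lambda^{-\delta}u).
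\]
The semigroup $e^{tA}$ is contractive, and $W_A(t)=\int_0^te^{(t-s)A}\G\,dW(s)$ has continuous paths in $H$; see \cite[Remark 3.2 and Section 3.1]{AB}. For bounded $F:[0,T]\to U$ we put
\[
\J F(t)=\int_0^te^{(t-s)A}\V F(s)\,ds,
\]
which is well defined by \eqref{kernel} below. We call $e^{tA}x+\J F(t)+W_A(t)$ the \emph{process with force $F$}.

\begin{defn}
A \emph{solution} of \eqref{eq} is a continuous adapted process $X$, on a filtered probability space on which $W$ is a cylindrical Wiener process, such that $X$ is the process with force $C(\cdot,X)$. \emph{Weak uniqueness} means that solutions with the same initial datum have the same law on $C([0,T];H)$. \emph{Pathwise uniqueness} means that they are indistinguishable if they also share the filtered space and $W$.
\end{defn}

\subsection{Functional properties of the operators}
The letter $\nu$ always ranges over $\{1,2,4,\dots\}$. Let $U^\nu$ be spanned by the $e_n$ with $\nu\le\mu_n<2\nu$, or with $\mu_n<2$ if $\nu=1$. Put $H^\nu=U^\nu\times U^\nu$. Orthogonal projections onto these bands are denoted by a superscript $\nu$. To each band we attach
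\[
a=\nu^\alpha,\qquad b=\nu^{\alpha_*},\qquad \omega=\nu^{\alpha\vee\frac12},\qquad
g(t)=\nu^{1/2}\min\{t,1/\omega\},
\]
and we leave their dependence on $\nu$ implicit. Thus $1\le b\le a\le\omega\le\nu$ and
\[
g(t)\le g_\infty:=\nu^{1/2}/\omega=(b/a)^{1/2}\le1 .
\]
For $z=(z_1,z_2)\in H^\nu$ and $t>0$ we use the norm
\[
|z|_t=\|z_1\|/g(t)+\|z_2\|.
\]
We will often use that
\begin{equation}\label{dyadic}
\sum_\nu\nu^{r}e^{-cbt}\lesssim t^{-p}\quad(0<t\le1),\qquad\text{if }p>0\text{ and }r\le\alpha_*p .
\end{equation}

Let $\lambda_n^\pm$ be the roots of $\lambda^2+\rho\mu_n^\alpha\lambda+\mu_n$, with $\re\lambda_n^-\le\re\lambda_n^+$. Treating real and non-real roots separately, one finds for $e_n\in U^\nu$ that
\begin{equation}\label{roots}
-\re\lambda_n^+\sim b,\qquad-\re\lambda_n^-\sim a,\qquad|\lambda_n^-|\sim\omega,\qquad|\lambda_n^+|\le\mu_n^{1/2}.
\end{equation}
The position and velocity of mode $n$ are $y_n(x)=\mu_n^{-1/2}\langle x_1,e_n\rangle$ and $v_n(x)=\langle x_2,e_n\rangle$. If $\{\lambda,\tilde\lambda\}=\{\lambda_n^+,\lambda_n^-\}$, then along a process with force $F$
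\begin{equation}\label{mode}
d(v_n-\tilde\lambda y_n)=\lambda(v_n-\tilde\lambda y_n)\,dt+\mu_n^\beta\langle F,e_n\rangle\,dt+\mu_n^{-\delta}dW_n .
\end{equation}
By the \emph{path from $z$ with control $f$} we mean the solution of $\zeta'=A\zeta+(0,f)$, $\zeta(0)=z$.

\begin{lemma}\label{lem:lin}
Let $z\in H^\nu$ and $t>0$. Then
\begin{align}
|e^{sA}z|_t&\lesssim e^{-cbs}|z|_t,&&0\le s\le t,\label{lin1}\\
\|e^{sA}z\|&\lesssim e^{-cbs}\min\big\{\|z\|,\ (e^{-cas}+g_\infty)|z|_t\big\},&&s\ge0.\label{lin2}
\end{align}
Moreover, there is a smooth control $f$, supported in $[t/2,t]$ and involving only the modes present in $z$, whose path $\zeta$ from $z$ vanishes on $[t,\infty)$ and satisfies
\begin{equation}\label{control}
t\|f\|_\infty\lesssim e^{-cbt}|z|_t,\qquad|\zeta(s)|_t\lesssim|z|_t,\qquad\|\zeta(s)\|\lesssim(as)^{-1/2}e^{-cbs}|z|_t .
\end{equation}
\end{lemma}

\begin{proof}
On mode $n$, dropping the index,
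\begin{equation}\label{fund}
e^{sA}=\begin{pmatrix}\mathsf y'+\rho\mu^\alpha\mathsf y&\mu^{1/2}\mathsf y\\-\mu^{1/2}\mathsf y&\mathsf y'\end{pmatrix}(s),\qquad
\mathsf y(s)=\int_0^se^{\lambda^+(s-r)+\lambda^-r}dr .
\end{equation}
We have $|\mathsf y(s)|\le e^{s\re\lambda^+}\min\{s,2/|\lambda^+-\lambda^-|\}$. If $|\lambda^+-\lambda^-|<|\lambda^-|/2$, then $-\re\lambda^+\gtrsim\omega$. Hence in every case $\mu^{1/2}|\mathsf y(s)|\lesssim g(s)e^{-cbs}$. Since $\mathsf y'=e^{\lambda^-s}+\lambda^+\mathsf y$, also $|\mathsf y'(s)|\lesssim e^{-cas}+g(s)e^{-cbs}$. These bounds and $b\le a\le\omega$ give \eqref{lin1} and \eqref{lin2}.

Write $e^{sA}z=(\Lambda^{1/2}y(s),y'(s))$. Take a smooth $\chi$, equal to $1$ on $[0,t/2]$ and to $0$ on $[t,\infty)$, with $|\chi^{(j)}|\lesssim t^{-j}$ for $j\le2$. Put
\[
\zeta=(\Lambda^{1/2}\chi y,(\chi y)'),\qquad f=\chi''y+2\chi'y'+\rho\chi'\Lambda^\alpha y .
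\]
By \eqref{lin1}, for $s\le t$,
\[
\|y(s)\|\lesssim\min\{t,1/\omega\}e^{-cbs}|z|_t,\qquad\|y'(s)\|\lesssim e^{-cbs}|z|_t .
\]
This gives the first two bounds in \eqref{control}. For the third, write $\zeta=\chi e^{sA}z+(0,\chi'y)$ and use \eqref{lin2}. It remains to note that $e^{-cas}$, $g_\infty e^{-cbs}$ and $\min\{1,(\omega t)^{-1}\}$ are all $\lesssim(as)^{-1/2}$ for $s\le t$.
\end{proof}

In particular, \eqref{lin2} yields the summable bound
\begin{equation}\label{kernel}
\int_0^\infty\|e^{sA}\V\|_{\mathcal L(U^\nu,H)}\,ds\lesssim\nu^{\beta-\min\{\alpha,1/2\}} .
\end{equation}

\subsection{Fluctuating forces}
For a bounded progressively measurable $U$-valued process $F$, let
\[
\fl F_t=\sup|I|^{-1/2}\Big\|\int_IB(r)F(r)\,dr\Big\|_2<\infty .
\]
The supremum is over intervals $I\subset[0,t]$ and continuous deterministic $B:I\to\mathcal L(U)$ with $\|B(r)\|\le1$. We also put
\[
\gamma_\nu(t)=\nu^\beta\min\{t,1/b\}^{1/2}.
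\]

\begin{lemma}\label{lem:sew}
{\rm(i)} If $\|\E[F(r)\mid\F_{r_0}]\|_2\le\chi(r-r_0)$ for $0\le r_0<r\le t$, then
\[
\fl F_t\lesssim\int_0^tr^{-1/2}\chi(r)\,dr .
\]
{\rm(ii)} For $0\le r\le t$ one has $\big\||(\J F(r))^\nu|_t\big\|_2\lesssim\gamma_\nu(t)\fl F_t$.
\end{lemma}

\begin{proof}
(i) Divide $I$ into $2^n$ equal intervals $[r_j,r_{j+1}]$, and let
\[
\Sigma_n=\sum_j\E\Big[\int_{r_j}^{r_{j+1}}BF\,dr\,\Big|\,\F_{r_j}\Big].
\]
Martingale differences are orthogonal and $F$ is bounded, so $\Sigma_n\to\int_IBF\,dr$ in $L^2$. We have $\|\Sigma_0\|_2\le\int_0^{|I|}\chi$. Moreover, $\Sigma_{n+1}-\Sigma_n$ is a sum of $2^n$ martingale differences, each of norm at most $\int_0^{2^{-n-1}|I|}\chi$. The claim follows from $\sum_n2^{n/2}1_{\{r\le2^{-n}|I|\}}\lesssim(|I|/r)^{1/2}$.

(ii) Consider the two components of $e^{sA}\V$ on $U^\nu$, the first divided by $g(t)$. By \eqref{lin1} both have norm $\lesssim\nu^\beta e^{-cbs}$ for $s\le t$. Starting from the right, cut $[0,r]$ into intervals of length $\min\{t,1/b\}$, the last possibly shorter. Apply the definition of $\fl F_t$ on each interval and sum the geometric series.
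\end{proof}

\section{The Kolmogorov equation}\label{sec:kol}

Let $U_N=\operatorname{span}\{e_1,\dots,e_N\}$ and $H_N=U_N\times U_N$. We write $\Pi_N$ for both orthogonal projections. In this section \eqref{eq} is posed in $H_N$, and all bands are intersected with $H_N$. The drift $C:[0,\infty)\times H_N\to U_N$ satisfies $\sup_t\|C(t,\cdot)\|_\theta\le L$, and its space derivatives of every order $\ge0$ are bounded and jointly continuous.

Let $P_{s,t}$ be the transition operators. For $\varphi\in C_b^\infty(H_N)$, the function $u(r,\cdot)=P_{r,t}\varphi$ has bounded space derivatives and is a classical solution of
\begin{equation}\label{kolm}
\partial_ru+\tfrac12\operatorname{Tr}(\G\G^*D^2u)+\langle Ax,\nabla u\rangle+\langle C,\V^*\nabla u\rangle=0 .
\end{equation}
We seek bounds that depend on $C$ only through $L$ and do not depend on $N$. We assume $\kappa>0$ throughout the section.

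\subsection{Regularity along the directions of the drift}

\begin{lemma}\label{lem:diff}
Let $m\ge1$ and $s<t$, and let $\zeta$ be the path from $z\in H_N$ with a continuous control $f$. Then, with a constant that also depends on $m$,
\[
\|\Delta_z^mP_{s,t}\varphi\|_\infty\lesssim\|\Lambda^\delta f\|_{L^2(0,t-s)}^m\|\varphi\|_\infty+\mathcal R,
\]
where
\[
\mathcal R=[\varphi]_\theta\|\zeta(t-s)\|^\theta+\int_s^t\|\V^*\nabla P_{r,t}\varphi\|_\infty\|\zeta(r-s)\|^\theta dr .
\]
\end{lemma}

\begin{proof}
We may take $s=0$. Let $X$ be the solution from $x$, put $v=\Lambda^\delta f$, and for $j\in\R$ let
\[
\mathcal E_j=\exp\Big(-j\int_0^t\langle v,dW\rangle-\frac{j^2}2\|v\|_{L^2}^2\Big).
\]
Under $\mathcal E_j\PP$, the process $W^j=W+j\int_0^\cdot v$ is a Wiener process, and $X^j=X+j\zeta$ satisfies
\[
dX^j=AX^jdr+\V C(r,X)\,dr+\G\,dW^j .
\]
It\^o's formula and \eqref{kolm} give
\[
u(0,x+jz)=\E\Big[\mathcal E_j\Big(\varphi(X^j(t))+\int_0^t\big\langle\V^*\nabla u(r,X^j),C(r,X^j)-C(r,X)\big\rangle dr\Big)\Big].
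\]
Thus $|u(0,x+jz)-\E[\mathcal E_j\varphi(X(t))]|\lesssim\mathcal R$ for $0\le j\le m$.

The quotient $\partial_j^m\mathcal E_j/\mathcal E_j$ equals $\pm\|v\|_{L^2}^m$ times the $m$-th Hermite polynomial of a variable that is standard normal under $\mathcal E_j\PP$. So the $m$-th derivative of $j\mapsto\E[\mathcal E_j\varphi(X(t))]$ is bounded by $\sqrt{m!}\,\|v\|_{L^2}^m\|\varphi\|_\infty$. The same bound holds for its $m$-th difference.
\end{proof}

\begin{thm}\label{thm:grad1}
There is $\varepsilon>0$ such that, for $0<t-s\le1$ and $\varphi\in C_b^\infty(H_N)$,
\[
\|\V^*\nabla P_{s,t}\varphi\|_\infty\lesssim(t-s)^{\varepsilon-1}\|\varphi\|_\theta,\qquad[P_{s,t}\varphi]_\theta\lesssim\|\varphi\|_\theta .
\]
\end{thm}

\begin{proof}
Choose $0<\varepsilon\le\theta/4$ with $2\varepsilon(\sigma+\alpha_*)\le\kappa$. Let $h\in U_N$ be a unit vector, $0<\lambda\le1$ and $z=\lambda\V h$. Apply Lemma \ref{lem:lin} to each $z^\nu$, with time horizon $\tau_\nu=\lambda^{2-2\varepsilon}\nu^{2\sigma}$, and add the controls. Since $|z^\nu|_{\tau_\nu}\lesssim\lambda\nu^\beta\|h^\nu\|$,
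\[
\|\Lambda^\delta f^\nu\|_{L^2}\lesssim\lambda\nu^\sigma\tau_\nu^{-1/2}\|h^\nu\|=\lambda^\varepsilon\|h^\nu\| .
\]
Put $p=1-\theta+2\varepsilon\le1$. As $\zeta^\nu(r)=0$ for $r\ge\tau_\nu$, we may insert the factor $(\tau_\nu/r)^{p/2}$ in the $\theta$-th power of the last bound of \eqref{control}. This gives
\[
\|\zeta^\nu(r)\|^\theta\lesssim\lambda^{\theta+(1-\varepsilon)p}\,\nu^{\theta(\beta-\alpha/2)+\sigma p}\,r^{-1/2-\varepsilon}e^{-cbr}\|h^\nu\|^\theta .
\]
The exponent of $\lambda$ is at least $1+\varepsilon$. The exponent of $\nu$ equals $\frac{\alpha_*}2-\kappa+2\varepsilon\sigma$, which is at most $\alpha_*(\frac12-2\varepsilon)$. By orthogonality of the bands,
\[
\|\Lambda^\delta f\|_{L^2}\lesssim\lambda^\varepsilon,\qquad\|\zeta(r)\|^\theta\lesssim\lambda^{1+\varepsilon}r^{\varepsilon-1}.
\]

Fix $t$ and $\varphi$, and let $M<\infty$ be the supremum of $(t-s)^{1-\varepsilon}\|\V^*\nabla P_{s,t}\varphi\|_\infty$ over $0<t-s\le1$. Lemma \ref{lem:diff} with $m\varepsilon\ge1+\varepsilon$ yields
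\[
\|\Delta^m_{\lambda\V h}P_{s,t}\varphi\|_\infty\lesssim\lambda^{1+\varepsilon}(t-s)^{\varepsilon-1}(\|\varphi\|_\theta+M).
\]
Marchaud's inequality \cite[Chapter 2, Theorem 8.1]{DL} implies, for $\phi\in C_b^1(\R)$ and $m\ge2$,
\[
\|\phi'\|_\infty\le c_m\int_0^\infty\lambda^{-2}\sup_{0<\lambda'\le\lambda}\|\Delta^m_{\lambda'}\phi\|_\infty\,d\lambda .
\]
Apply it on lines parallel to $\V h$, using the trivial bound $2^m\|\varphi\|_\infty$ for $\lambda>\lambda_0$. For every $\lambda_0\in(0,1]$ we get
\[
M\lesssim\lambda_0^\varepsilon(\|\varphi\|_\theta+M)+\lambda_0^{-1}\|\varphi\|_\infty .
\]
A small $\lambda_0$ gives the first estimate. The second follows from it and Lemma \ref{lem:diff} with $m=1$ and $f=0$.
\end{proof}

\subsection{The linearized equation}
For the rest of the section we also assume $\theta>\frac23$. For $0<\ell\le1$ let
\[
\HH_\ell=\{\psi\in C_b^\infty(H_N):[\psi]_\theta\le1,\ \|\psi\|_\infty\le\ell^\theta\}.
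\]
By Theorem \ref{thm:grad1}, $P_{s,t}\HH_\ell\subset c\,\HH_\ell$ for $t-s\le1$.

For $0<t\le1$ and $i=1,2$, let $n^\ell_{\nu,i}(t)$ be the supremum of $|DP_{s,s+t}\psi(x)z|$ over $s\ge0$, $x\in H_N$, $\psi\in\HH_\ell$ and unit vectors $z\in H^\nu$ with only the $i$-th component nonzero. It is $0$ if the band is trivial. As a supremum of continuous functions of $t$, it is measurable. Define
\begin{align*}
n_\nu^\ell(t)&=g(t)n^\ell_{\nu,1}(t)+n^\ell_{\nu,2}(t),&\K(t,\ell)&=\sum_\nu\gamma_\nu(t)n_\nu^\ell(t),\\
q_\nu(t)&=g(t)q_{\nu,1}(t)+q_{\nu,2}(t),&\Q(t)&=\sum_\nu\gamma_\nu(t)q_\nu(t),
\end{align*}
where
\[
q_{\nu,i}(t)=\int_0^tr^{-1/2}n^1_{\nu,i}(r)\,dr .
\]
Pathwise uniqueness will follow once $\Q(t)$ is small uniformly in $N$.

We first check that these quantities are finite. Here $c_*$ may depend on $N$ and on the derivatives of $C$. Take $f$ and $\zeta$ from Lemma \ref{lem:lin}. Then $X+\zeta$ solves \eqref{eq} from $x+z$ and meets $X$ at time $t$, provided $dW$ is shifted by
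\[
\big(\Lambda^\delta f-\Lambda^\sigma(C(r,X+\zeta)-C(r,X))\big)dr .
\]
This shift has $L^2(0,t)$ norm at most $c_*t^{-3/2}\|z\|$. Girsanov's theorem gives $\|\nabla P_{s,s+t}\psi\|_\infty\le c_*t^{-3/2}\|\psi\|_\infty$. Also $\|\nabla P_{s,s+t}\psi\|_\infty\le c_*\|\nabla\psi\|_\infty$. By interpolation,
\begin{equation}\label{apriori}
n^\ell_{\nu,i}(t)\le c_*t^{-3(1-\theta)/2}\le c_*t^{-1/2}.
\end{equation}
Since $\theta>\frac23$, the first inequality shows that $\Q$ is finite, continuous and nondecreasing, with $\Q(0+)=0$.

Let $X$ be the solution from $x$. To lighten the notation we take the starting time to be $0$; any other starting time is handled identically. Let $\zeta$ be the path from $z\in H^\nu$ with a continuous $U^\nu$-valued control $f$, and let
\begin{equation}\label{linearized}
Z'=AZ+\V F+(0,f),\qquad F(r)=DC(r,X(r))Z(r),\qquad Z(0)=z .
\end{equation}
Then $F$ is bounded on $[0,1]$ and $Z=\zeta+\J F$. Variation of constants for the derivative of the flow, and the Markov property, give for $\psi\in C_b^\infty$ and $r_0<r$
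\begin{multline}\label{cond}
\E[D\psi(X(r))Z(r)\mid\F_{r_0}]=DP_{r_0,r}\psi(X(r_0))Z(r_0)\\
+\int_{r_0}^r\E\big[DP_{r',r}\psi(X(r'))(0,f(r'))\mid\F_{r_0}\big]dr' .
\end{multline}
Moreover, $\psi(X(r))=P_{0,r}\psi(x)+\int_0^rDP_{r',r}\psi(X(r'))\G\,dW$. Hence the It\^o isometry turns the case $r_0=0$ into
\begin{equation}\label{bismut}
DP_{0,r}\psi(x)z=\E[D\psi(X(r))Z(r)]-\E\Big[\psi(X(r))\int_0^r\langle\Lambda^\delta f,dW\rangle\Big].
\end{equation}

\begin{lemma}\label{lem:force}
There is $q_0>0$, independent of $N$, such that for $t\le1$ with $\Q(t)\le q_0$
\[
\fl F_t\lesssim\Xi:=q_{\nu,1}(t)\|\zeta_1\|_\infty+q_{\nu,2}(t)\big(\|\zeta_2\|_\infty+t\|f\|_\infty\big).
\]
The suprema are taken over $[0,t]$.
\end{lemma}

\begin{proof}
Apply \eqref{cond} to $\psi=\langle C(r,\cdot),e\rangle\in L\HH_1$, with $e\in U_N$ a unit vector. We obtain
\[
\|\E[F(r)\mid\F_{r_0}]\|_2\lesssim\sum_{\nu',i}n^1_{\nu',i}(r-r_0)\|Z_i^{\nu'}(r_0)\|_2+\|f\|_\infty t^{1/2}q_{\nu,2}(t).
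\]
Insert $Z=\zeta+\J F$ and use both parts of Lemma \ref{lem:sew}. The result is $\fl F_t\lesssim\Xi+\Q(t)\fl F_t$, and the last term is absorbed if $q_0$ is small.
\end{proof}

\begin{lemma}\label{lem:master}
Let $t\le1$, $\Q(t)\le q_0$, $\tau=t/3$ and $0<\ell'\le\ell\le1$. For $\psi\in\HH_\ell$ and $z\in H^\nu$,
\begin{multline}\label{master}
|DP_{s,s+t}\psi(x)z|\lesssim1_{\{\ell'<\ell\}}(\ell')^{\theta-1}\|e^{2\tau A}z\|+(\ell')^\theta\nu^\delta t^{-1/2}e^{-cbt}|z|_t\\
+\Xi_0\,\K(\tau,\ell)+q_\nu(t)|z|_t\,\K(\tau,\ell'),
\end{multline}
where $\Xi_0=\min\{q_\nu(t)|z|_t,\ (q_{\nu,1}(t)+q_{\nu,2}(t))\|z\|\}$.
\end{lemma}

\begin{proof}
Take $s=0$. The function $\psi_1=P_{2\tau,3\tau}\psi$ belongs to $c\HH_\ell$ and satisfies
\begin{equation}\label{ellips}
|D\psi_1(x)w|\le\sum_{\nu'}n^\ell_{\nu'}(\tau)|w^{\nu'}|_\tau,\qquad x,w\in H_N .
\end{equation}
If $\ell'=\ell$, put $\bar\psi=0$. Otherwise let $e$ be the unit vector along $e^{2\tau A}z$, and put
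\[
\bar\psi(x)=\int_0^1\psi_1(x+r\ell'e)\,dr .
\]
Then $\bar\psi$ also satisfies \eqref{ellips}. Moreover $|D\bar\psi(x)e|\lesssim(\ell')^{\theta-1}$ and $\psi_1-\bar\psi\in c\HH_{\ell'}$.

Apply \eqref{bismut} to $\bar\psi$, with $r=2\tau$ and $f=0$. Here $Z(2\tau)=e^{2\tau A}z+\J F(2\tau)$, and the first summand gives the first term of \eqref{master}. For the second, note that $|\cdot|_\tau\sim|\cdot|_t$ and $\gamma_{\nu'}(\tau)\sim\gamma_{\nu'}(t)$. So \eqref{ellips} and Lemma \ref{lem:sew}(ii) give
\[
\E|D\bar\psi(X(2\tau))\J F(2\tau)|\lesssim\K(\tau,\ell)\fl F_t .
\]
By Lemma \ref{lem:force}, \eqref{lin1} and contractivity, $\fl F_t\lesssim\Xi_0$.

It remains to differentiate $P_{0,\tau}\psi_2$, where $\psi_2=P_{\tau,2\tau}(\psi_1-\bar\psi)$. Up to a constant, $\psi_2$ is bounded by $(\ell')^\theta$ and satisfies \eqref{ellips} with $\ell'$ in place of $\ell$. Apply \eqref{bismut} with $r=\tau$ and the control of Lemma \ref{lem:lin} with horizon $\tau$. Then $Z(\tau)=\J F(\tau)$. By \eqref{control} and Lemma \ref{lem:force},
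\[
\|\Lambda^\delta f\|_{L^2}\lesssim\nu^\delta t^{-1/2}e^{-cbt}|z|_t,\qquad\fl F_t\lesssim q_\nu(t)|z|_t .
\]
These give the second and fourth terms of \eqref{master}.
\end{proof}

\subsection{Uniform estimates}

\begin{thm}\label{thm:grad2}
Let $\kappa>0$, $\theta>\frac23$ and $\sigma<\sigma_*$. There are $t_0,\eta_0>0$, independent of $N$ and depending on $C$ only through $L$, such that $\Q(t)\lesssim t^{\eta_0}$ for $t\le t_0$.
\end{thm}

\begin{proof}
The assumption $\sigma<\sigma_*$ implies one of the following:
\begin{itemize}
\item[(A)] $\sigma<\alpha_*\Theta$;
\item[(B)] $\alpha>\frac12$, $\sigma<\alpha\Theta$ and $\sigma-\theta(\delta+\alpha-\frac12)<\alpha_*(\theta-\frac12)$.
\end{itemize}
Fix $p<\Theta$ with $\alpha_*p\le\sigma+\kappa$, such that $p>\sigma/\alpha_*$ in case (A) and $p>\sigma/\alpha$ in case (B).

We will prove $\Q(t)\lesssim t^{\eta_0}$ under the extra assumptions $\Q(t)\le q_0$ and $t\le t_1$, for sufficiently small uniform constants $q_0$ and $t_1$. Since $\Q$ is continuous and $\Q(0+)=0$, it then cannot reach $q_0$ before a uniform time $t_0$, and the theorem follows.

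\smallskip
\emph{Step 1: bounds for $\K$.} Put
\[
d_\nu(t)=\tfrac12\nu^{-\delta}t^{1/2}(e^{-c_0at}+g_\infty)\le1,
\]
with $c_0>0$ small. By \eqref{lin2}, $\|e^{2\tau A}z\|\lesssim d_\nu(t)\nu^\delta t^{-1/2}e^{-cbt}|z|_t$. Hence \eqref{master} with $\ell'=\ell\wedge d_\nu(t)$ gives
\begin{equation}\label{nbound}
n_\nu^\ell(t)\lesssim\nu^\delta t^{-1/2}e^{-cbt}(\ell\wedge d_\nu(t))^\theta+q_\nu(t)\K(t/3,\ell).
\end{equation}
Multiply by $\gamma_\nu(t)\le\nu^\beta t^{1/2}$ and sum:
\begin{equation}\label{recursion}
\K(t,\ell)\lesssim\bar\K(t,\ell)+q_0\K(t/3,\ell),\qquad\bar\K(t,\ell)=\sum_\nu\nu^\sigma e^{-cbt}(\ell\wedge d_\nu(t))^\theta .
\end{equation}
We claim that, for some $\eta>0$,
\begin{equation}\label{Kbound}
\K(t,\ell)\lesssim t^{\eta-1/2},\qquad\K(t,\ell)\lesssim\ell^\theta t^{-p}+t^{(1-\theta)/2+\eta}.
\end{equation}
It suffices to prove this for $\bar\K$. Indeed, for small $q_0$ we can then iterate \eqref{recursion}. The resulting series is geometric, and the remainder tends to zero by \eqref{apriori}.

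For every $c>0$ we have $d_\nu(t)e^{-cbt}\lesssim\nu^{-\delta-\alpha/2}$. Hence $\bar\K\lesssim\sum_\nu\nu^{\alpha_*/2-\kappa}e^{-cbt}$, and \eqref{dyadic} gives the first bound. In case (A), \eqref{dyadic} also gives $\bar\K\lesssim\ell^\theta t^{-p}$.

In case (B), take $\varepsilon>0$ with $(1+\varepsilon)\sigma<\alpha p$. The bands with $a\le t^{-1-\varepsilon}$ contribute $\lesssim\ell^\theta t^{-p}$. For the other bands $at\ge a^{\varepsilon/(1+\varepsilon)}$, so $e^{-c_0at}\lesssim g_\infty=\nu^{1/2-\alpha}$. By (B) and \eqref{dyadic}, they contribute at most a constant times
\[
t^{\theta/2}\sum_\nu\nu^{\sigma-\theta(\delta+\alpha-1/2)}e^{-cbt}\lesssim t^{\theta/2-(\theta-1/2)+\eta}.
\]
This proves \eqref{Kbound}.

\smallskip
\emph{Step 2: velocities.} Let $S_\nu(t)=\nu^{(1-\theta)\delta}\min\{t,1/a\}^{\theta/2}$. Since $g_\infty b^{-1/2}=a^{-1/2}$,
\[
\int_0^t\nu^\delta e^{-cbr}d_\nu(r)^\theta\frac{dr}r\lesssim S_\nu(t).
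\]
Integrating \eqref{nbound} with $\ell=1$ and using \eqref{Kbound}, we get $q_{\nu,2}(t)\lesssim S_\nu(t)+t^\eta q_\nu(t)$. For small $t_1$ this yields
\begin{equation}\label{velocity}
q_\nu(t)\lesssim S_\nu(t)+g(t)q_{\nu,1}(t).
\end{equation}
Put $w=\nu^{\beta-\alpha/2}=\nu^\beta b^{-1/2}g_\infty$. The definition of $\kappa$ gives
\begin{equation}\label{identities}
\frac{wS_\nu(t)}{g_\infty}=\nu^{-\kappa}(1\wedge at)^{\theta/2},\qquad wb^{-1/2}\nu^{(1-\theta)(\delta+\alpha/2)}=\nu^{-\kappa}.
\end{equation}

\smallskip
\emph{Step 3: positions.} Apply \eqref{master} to $\psi\in\HH_1$ and a unit vector $z=(z_1,0)$, for which $|z|_t=1/g(t)$. We now call the lower scale $\ell$, and require
\[
\ell\le\ell_1:=\nu^{-\delta}g(t)t^{1/2}.
\]
Then the first two terms of \eqref{master} are both $\lesssim\ell^{\theta-1}e^{-cbt}$. By \eqref{Kbound}, \eqref{velocity} and \eqref{identities},
\begin{equation}\label{position}
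wt^{1/2}n^1_{\nu,1}(t)\lesssim I_1(\ell)+I_2(\ell)+t^\eta\big(wq_{\nu,1}(t)+\nu^{-\kappa}\big),
\end{equation}
where
\[
I_1(\ell)=wt^{1/2}\ell^{\theta-1}e^{-cbt},\qquad I_2(\ell)=wt^{1/2}\K(t/3,\ell)\frac{S_\nu(t)}{g(t)} .
\]
Since $g(t)=g_\infty(1\wedge\omega t)$ and $\omega\ge b$,
\begin{equation}\label{Ione}
I_1(\ell_1)=\nu^{-\kappa}(bt)^{\theta/2}(1\wedge\omega t)^{\theta-1}e^{-cbt}\lesssim\nu^{-\kappa}(1\wedge bt)^{(3\theta-2)/2}.
\end{equation}

If $t\ge1/\omega$, take $\ell=\ell_1$. Then $g(t)=g_\infty$, so $I_2(\ell)\lesssim t^\eta\nu^{-\kappa}$ by \eqref{Kbound} and \eqref{identities}.

If $t<1/\omega$, take $\ell=\ell_1\wedge\ell_2(t)$, where
\[
\ell_2(t)=\nu^{1/2-(1-\theta)\delta}\,t^{p+1-\theta/2}.
\]
Now $bt\le1$ and $S_\nu(t)/g(t)=\nu^{(1-\theta)\delta-1/2}t^{\theta/2-1}$. We have
\[
\beta+(1-\theta)\delta=\tfrac12(\alpha_*+\theta\alpha)-\kappa\le\tfrac12-\kappa,
\]
so the second bound in \eqref{Kbound} gives
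\[
I_2(\ell)\lesssim\frac{wt^{1/2}\ell^\theta}{\ell_2(t)}+w\nu^{(1-\theta)\delta-1/2}t^\eta\lesssim I_1(\ell)+\nu^{-\kappa}t^\eta .
\]
It remains to bound $I_1(\ell_2(t))$. Because $\alpha_*p\le\sigma+\kappa$, the exponent of $\nu$ in $\nu^{\delta+\alpha/2}\ell_2(1/b)$ is at least
\[
\big(\tfrac12-\alpha_*\big)+\tfrac12(1-\theta)(\alpha-\alpha_*)\ge0 .
\]
The exponent of $t$ in $t^{1/2}\ell_2(t)^{\theta-1}$ is $(1-\theta)(\Theta-p)>0$. Hence, by \eqref{identities},
\begin{equation}\label{Itwo}
I_1(\ell_2(t))\le(bt)^{(1-\theta)(\Theta-p)}\,wb^{-1/2}\ell_2(1/b)^{\theta-1}\le\nu^{-\kappa}(bt)^{(1-\theta)(\Theta-p)}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Choose $\eta_0>0$ smaller than each of $\eta$, $\kappa/2$, $(3\theta-2)/2$ and $(1-\theta)(\Theta-p)$. Since $b\le\nu$, \eqref{position}--\eqref{Itwo} show that
\[
wt^{1/2}n^1_{\nu,1}(t)\lesssim\nu^{-\kappa/2}t^{\eta_0}+t^\eta wq_{\nu,1}(t).
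\]
Integrate against $dt/t$ and absorb the last term, decreasing $t_1$ if necessary. We obtain $wq_{\nu,1}(t)\lesssim\nu^{-\kappa/2}t^{\eta_0}$. Finally $\gamma_\nu(t)\le w/g_\infty$, so \eqref{velocity} and \eqref{identities} give
\[
\gamma_\nu(t)q_\nu(t)\lesssim\nu^{-\kappa}(1\wedge at)^{\theta/2}+wq_{\nu,1}(t)\lesssim\nu^{-\kappa/2}t^{\eta_0}.
\]
Summing over $\nu$ completes the proof.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\subsection{The approximating equations}
Assume (H3b). For a bounded $\theta$-H\"older map $\varphi$ on $H$, let $\varphi_N$ be the convolution of $\varphi|_{H_N}$ with a smooth probability density supported in the ball of radius $1/N$. Then $\|\varphi_N\|_\theta\le\|\varphi\|_\theta$ and $\varphi_N(\Pi_Nx)\to\varphi(x)$ for every $x$. The drifts $C^N(t,\cdot)=\Pi_N(C(t,\cdot))_N$ satisfy the assumptions of Section \ref{sec:kol} with the same $L$. Let $P^N_{s,t}$ be their transition operators.

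\begin{prop}\label{prop:cond}
Assume {\rm(H3b)} and $\kappa>0$. Let $X$ be a solution of \eqref{eq}, and let $\varphi$ be bounded and $\theta$-H\"older, with values in $\R$ or $U$. If $0<t-s\le1$, then
\[
\E[\varphi(X(t))\mid\F_s]=\lim_{N\to\infty}P^N_{s,t}\varphi_N(\Pi_NX(s))\qquad\text{in }L^2(\Omega).
\]
\end{prop}

\begin{proof}
Apply It\^o's formula to $P^N_{r,t}\varphi_N(\Pi_NX(r))$, after pairing with a unit vector if $\varphi$ is $U$-valued. By \eqref{kolm} and Theorem \ref{thm:grad1},
\begin{multline*}
\big\|\E[\varphi_N(\Pi_NX(t))\mid\F_s]-P^N_{s,t}\varphi_N(\Pi_NX(s))\big\|_2\\
\lesssim\|\varphi\|_\theta\int_s^t(t-r)^{\varepsilon-1}\big\|C(r,X(r))-C^N(r,\Pi_NX(r))\big\|_2\,dr .
\end{multline*}
The claim follows by dominated convergence.
\end{proof}

\subsection{Weak uniqueness}

\begin{thm}\label{thm:weak}
Assume {\rm(H1)--(H3)} and $\kappa>0$. Then weak uniqueness holds for \eqref{eq}.
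\end{thm}

\begin{proof}
Suppose first that (H3b) holds. Let $0=t_0<\dots<t_{n+1}\le T$, with gaps at most $1$. Let $\Psi$ be a bounded measurable function of $X(t_0),\dots,X(t_n)$. By Proposition \ref{prop:cond}, for bounded $\theta$-H\"older $\varphi$,
\[
\E[\Psi\,\varphi(X(t_{n+1}))]=\lim_N\E\big[\Psi\,P^N_{t_n,t_{n+1}}\varphi_N(\Pi_NX(t_n))\big].
\]
By induction on $n$, all finite-dimensional distributions of $X$ are determined.

Under (H3), let $C^R$ be the truncated drift of Lemma \ref{lem:comp}(ii). Let $\tau_R$ be the first time at which $\|X\|\ge R$, or $T$ if there is none. By that lemma and the first part of the proof, there are processes equal to $X$ on $[0,\tau_R]$ that converge in law to the unique solution law $\mathbf P^R$ for $C^R$. For bounded continuous $\Psi$ on $C([0,T];H)$, therefore,
\[
\Big|\E\Psi(X)-\int\Psi\,d\mathbf P^R\Big|\le2\|\Psi\|_\infty\PP(\tau_R<T)\longrightarrow0\qquad(R\to\infty).
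\]
Since $\mathbf P^R$ does not depend on $X$, the law of $X$ is unique.
\end{proof}

\subsection{Pathwise uniqueness}

\begin{thm}\label{thm:path}
Assume {\rm(H1)--(H3)}, $\kappa>0$, $\theta>\frac23$ and $\sigma<\sigma_*$. Then pathwise uniqueness holds for \eqref{eq}.
\end{thm}

\begin{proof}
Let $X$ and $Y$ be solutions with the same datum and noise, and suppose first that (H3b) holds. Put $F=C(\cdot,X)-C(\cdot,Y)$, so that $X-Y=\J F$. Let $0\le r_0<r\le t\le t_0\wedge T$, and let $u^N=P^N_{r_0,r}(C(r,\cdot))_N$. By Proposition \ref{prop:cond},
\[
\E[F(r)\mid\F_{r_0}]=\lim_N\big(u^N(\Pi_NX(r_0))-u^N(\Pi_NY(r_0))\big).
\]
The mean value theorem and Lemma \ref{lem:sew}(ii) give
\[
\|\E[F(r)\mid\F_{r_0}]\|_2\lesssim\fl F_t\liminf_N\sum_\nu\gamma_\nu(t)\big(g(t)n^1_{\nu,1}(r-r_0)+n^1_{\nu,2}(r-r_0)\big),
\]
where the $n^1_{\nu,i}$ belong to the drift $C^N$. Lemma \ref{lem:sew}(i), Fatou's lemma and Theorem \ref{thm:grad2} yield
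\[
\fl F_t\lesssim t^{\eta_0}\fl F_t .
\]
For small $t$ this forces $\fl F_t=0$, and so $X=Y$ on $[0,t]$. The constants do not depend on the starting time, so finitely many repetitions cover $[0,T]$.

Under (H3), let $\tau_R$ be the first time at which $\|X\|\vee\|Y\|\ge R$, or $T$ if there is none. Lemma \ref{lem:comp}(ii) gives approximating sequences $X^n$ and $Y^n$ for $C^R$ that equal $X$ and $Y$ on $[0,\tau_R]$. By Lemma \ref{lem:comp}(i) and the case just treated, $X^n-Y^n\to0$ in probability. Hence $X=Y$ on $[0,\tau_R]$, and we let $R\to\infty$.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

In both constructions the initial datum is $x=0$.

\subsection{Failure of weak uniqueness}

\begin{thm}\label{thm:noweak}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H4)} and $\kappa\le0$. There is a drift satisfying {\rm(H3b)} for which \eqref{eq} has two solutions with the same datum and noise but different laws.
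\end{thm}

\begin{proof}
\emph{Step 1: the drift.} For large $n$, either $\lambda_n^+$ is real or $|\im\lambda_n^+|\gtrsim|\re\lambda_n^+|$. This is seen by considering $\alpha<\frac12$, $\alpha=\frac12$ and $\alpha>\frac12$ separately. Given large indices $n_1<n_2<\dots$, put
\[
b_j=-\re\lambda^+_{n_j},\qquad w_j(t)=\cos(t\im\lambda^+_{n_j}).
\]
Then there is $c_1\in(0,1]$, independent of the choice of indices, such that
\[
\int_0^tb_je^{-b_j(t-s)}w_j(s)^2ds\ge c_1,\qquad t\ge1/b_j .
\]
Fix $R\ge1$ with $e^{-R}\le c_1/8$. By (H4) and \eqref{roots}, we can choose the indices so that
\[
b_1\ge2R/T,\qquad b_{j+1}\ge96Rb_j/c_1,\qquad2\le\mu_{n_{j+1}}/\mu_{n_j}\lesssim1 .
\]

Put $\epsilon_j=\mu_{n_j}^{-\delta-\alpha/2}$ and $\phi(r)=\max\{-1,\min\{1,r\}\}$. For a large constant $K$, define
\begin{align*}
\xi_j(t,x)&=\mu_{n_j}^\delta b_j^{1/2}\re\big[e^{-it\im\lambda^+_{n_j}}\big(v_{n_j}(x)-\lambda^-_{n_j}y_{n_j}(x)\big)\big],\\
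C(t,x)&=K\sum_{j\ge1}\mu_{n_j}^{-\sigma}b_j^{1/2}w_j(t)\,\phi(\xi_{j+1}(t,x))\,e_{n_j}.
\end{align*}
By \eqref{roots}, the functional $\xi_j(t,\cdot)$ has norm $\lesssim1/\epsilon_j$. The assumption $\kappa\le0$ gives $\mu_{n_j}^{-\sigma}b_j^{1/2}\lesssim\epsilon_j^\theta$. So the series converges uniformly, and
\[
\|C(t,x)-C(t,x')\|\lesssim K\sum_j\epsilon_j^\theta\min\{1,\|x-x'\|/\epsilon_j\}\lesssim K\|x-x'\|^\theta .
\]
Thus (H3b) holds.

\smallskip
\emph{Step 2: a sign imposed at level $N$.} Let $X^N$ solve the equation in which the terms $j>N$ of $C$ are dropped and $\phi(\xi_{N+1})$ is replaced by $1$. This system is triangular, and $(X^N)$ is an approximating sequence in the sense of Appendix \ref{app}. Write $\xi_j(t)=\xi_j(t,X^N(t))$ for $j\le N$, and set $\xi_{N+1}\equiv1$. By \eqref{mode},
\[
\xi_j(t)=K\int_0^tb_je^{-b_j(t-s)}w_j(s)^2\phi(\xi_{j+1}(s))\,ds+G_j(t),
\]
where $G_j(t)=b_j^{1/2}\int_0^te^{-b_j(t-s)}w_j(s)\,dW_{n_j}(s)$ is independent of $\xi_{j+1}$.

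Let $B_j(t)=1_{\{\xi_j(t)<1\}}$. For $t\ge2R/b_j$, let $E$ be the set of $s\in[t-R/b_j,t]$ with $B_{j+1}(s)=1$. Since $\phi(\xi_{j+1})\ge1-2B_{j+1}$,
\[
\xi_j(t)\ge K(c_1-2e^{-R}-2b_j|E|)+G_j(t).
\]
Take $K\ge4/c_1$. Then $B_j(t)=1$ implies $G_j(t)<-c_1K/4$ or $|E|>c_1/(8b_j)$. In the latter case, the pairs in $E^2$ at distance at least $3R/b_{j+1}$ have measure at least $|E|^2/2$. Let $D_j(t)$ be the set of all pairs in $[t-R/b_j,t]^2$ at such a distance. We have shown that
\begin{equation}\label{bad}
B_j(t)\le1_{\{G_j(t)<-c_1K/4\}}+\frac{128\,b_j^2}{c_1^2}\iint_{D_j(t)}B_{j+1}(s)B_{j+1}(s')\,ds\,ds' .
\end{equation}

\smallskip
\emph{Step 3: the sign reaches level $1$.} Put $c_2=128R^2/c_1^2$ and $p_0=1/(2c_2)<\frac12$. Choose $K$ so large that $p_1=e^{-c_1^2K^2/32}\le p_0/2$. Call a finite set $S\subset[2R/b_j,T]$ \emph{$j$-separated} if its points are at least $3R/b_j$ apart. We claim that
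\begin{equation}\label{peierls}
\E\prod_{t\in S}B_j(t)\le p_0^{\#S}\qquad\text{for every $j$-separated }S .
\end{equation}
This is trivial for $j=N+1$. Assume it for $j+1$, and let $S$ be $j$-separated.

Since $|\operatorname{Cov}(G_j(t),G_j(t'))|\le\frac12e^{-b_j|t-t'|}$, for $S'\subset S$ the Gaussian variable $\sum_{t\in S'}G_j(t)$ has variance at most $\#S'$. Hence
\[
\PP\big(G_j(t)<-c_1K/4\text{ for all }t\in S'\big)\le p_1^{\#S'}.
\]
Also, choosing one pair in $D_j(t)$ for each $t\in S\setminus S'$ gives a $(j+1)$-separated set. Multiply \eqref{bad} over $t\in S$, expand, and use independence. The expectation is at most $(p_1+c_2p_0^2)^{\#S}\le p_0^{\#S}$, which proves \eqref{peierls}.

In particular $\PP(\xi_1(T,X^N(T))\ge1)\ge1-p_0$. Define $Y^N$ like $X^N$, with $-1$ in place of $1$. By symmetry, $\PP(\xi_1(T,Y^N(T))\le-1)\ge1-p_0$. Both bounds concern closed sets, so they pass to a limit pair given by Lemma \ref{lem:comp}(i). As $p_0<\frac12$, the two solutions have different laws.
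\end{proof}

\subsection{Failure of pathwise uniqueness}

\begin{thm}\label{thm:nopath}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H4)}, and either $\theta<\frac23$ or $\sigma>\sigma_*$. There is a drift satisfying {\rm(H3b)} for which pathwise uniqueness fails.
\end{thm}

At least one of the following three cases occurs.
\begin{itemize}
\item[(a)] $\theta<\frac23$. Put $h=h'=\frac32$.
\item[(b)] $\sigma>\alpha\Theta$. Put $m=1/\alpha$ and $(\lambda_n,\tilde\lambda_n)=(\lambda_n^-,\lambda_n^+)$.
\item[(c)] $\alpha>\frac12$, $\sigma>(1-\alpha)\Theta$ and $\sigma>\theta\delta+\frac12(\alpha+\theta-1)$. Put $m=1/(1-\alpha)$ and $(\lambda_n,\tilde\lambda_n)=(\lambda_n^+,\lambda_n^-)$.
\end{itemize}
In cases (b) and (c), put
\[
h=\sigma m+1-\frac\theta2-\varepsilon,\qquad h'=\max\Big\{h,\Big(\delta+\frac\alpha2\Big)m\Big\}.
\]
For small $\varepsilon>0$, in all three cases,
\begin{equation}\label{gain}
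h'\ge h>\theta h'+\tfrac12 .
\end{equation}
This is clear in case (a). In the other cases it suffices to check it at $\varepsilon=0$. There $(1-\theta)h>\frac12$ is equivalent to $\sigma m>\Theta$. In case (b) we have $h'=h$. In case (c), the inequality $h>\theta(\delta+\frac\alpha2)m+\frac12$ is the last assumption of (c).

The next lemma shows that a few high modes can record an integral with precision $t^h$ over a time $t$.

\begin{lemma}\label{lem:record}
In cases {\rm(b)} and {\rm(c)}, for every small $t>0$ there are
\begin{itemize}
\item a finite set $J\subset\{3,4,\dots\}$,
\item vectors $E(r)\in\operatorname{span}\{e_n:n\in J\}$,
\item linear functionals $\xi(r,\cdot)$ on $H$ that involve only the modes in $J$,
\end{itemize}
with $E$ and $\xi$ smooth in $r\in[0,t]$, such that
\[
\|E(r)\|\le t^{(\theta-1)/2},\qquad\|\xi(r,\cdot)\|\lesssim t^{h-h'},
\]
and the following holds. Suppose that, at the times $s+r$ with $r\in[0,t]$, the force of a process $X$ on the modes in $J$ is $f(r)E(r)$, with $f$ scalar. Then
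\[
\xi(r,X(s+r))=\xi(0,X(s))+\int_0^rf(r')\,dr'+M(r).
\]
Here $M(r)$ is a Wiener integral over $[s,s+r]$ that does not depend on $f$, and $\|M(t)\|_2\lesssim t^h$.
\end{lemma}

\begin{proof}
Fix an integer $n_0$ with $n_0\varepsilon>m/2+\varepsilon$. By (H4) there is a set $J$ of $n_0$ indices with $\mu_n\sim t^{-m}$. By \eqref{roots}, $|\re\lambda_n|\lesssim1/t$ and $|\im\lambda_n|\lesssim t^{-m/2}$ for $n\in J$.

We claim that there are phases $\phi_n$ with
\[
\max_{n\in J}|\cos(\phi_n-r\im\lambda_n)|\ge t^\varepsilon\qquad\text{for all }r\in[0,t].
\]
It suffices to have the lower bound $2t^\varepsilon$ on a grid of $O(t^{-m/2-\varepsilon})$ points. For independent uniform phases, this fails at a given point with probability at most $(2t^\varepsilon)^{n_0}$. A union bound proves the claim.

Put $w_n(r)=\re e^{i\phi_n-\lambda_nr}$ and $w=\sum_{n\in J}w_ne_n$, so that $t^\varepsilon\le\|w(r)\|\lesssim1$. With $\Gamma=t^{(\theta-1)/2+\varepsilon}$, define
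\[
E(r)=\frac{\Gamma w(r)}{\|w(r)\|^2},\qquad
\xi(r,x)=\frac1\Gamma\sum_{n\in J}\mu_n^{-\beta}\re\big[e^{i\phi_n-\lambda_nr}(v_n(x)-\tilde\lambda_ny_n(x))\big].
\]
By \eqref{mode}, the stated identity holds with $dM=\Gamma^{-1}\sum_{n\in J}\mu_n^{-\sigma}w_n\,dW_n$. Thus
\[
\|M(t)\|_2\lesssim\Gamma^{-1}t^{\sigma m+1/2}=t^h .
\]
Finally,
\[
\|\xi(r,\cdot)\|\lesssim t^{h-\delta m-1/2}\max_{n\in J}\big(1+|\tilde\lambda_n|\mu_n^{-1/2}\big).
\]
The maximum is $\lesssim1$ in case (b) and $\lesssim t^{-(\alpha-1/2)m}$ in case (c). In both cases we obtain $\|\xi(r,\cdot)\|\lesssim t^{h-(\delta+\alpha/2)m}\le t^{h-h'}$.
\end{proof}

In case (a) we set $J=\emptyset$, $E=0$, $\xi=0$ and $M=0$.

\begin{proof}[Proof of Theorem \ref{thm:nopath}]
\emph{Step 1: a random drift.} We fix a large constant $K$ and then a large integer $k_0$ with $2^{1-k_0}\le T$. For $k\ge k_0$, \emph{stage $k$} is the interval $[2^{-k},2^{1-k}]$. It is divided into $N_k=2^{k^2-k}$ \emph{blocks} of length $t=t_k=2^{-k^2}$. In odd stages, mode $1$ is called the \emph{source} and mode $2$ the \emph{target}. In even stages the roles are exchanged. We write $y$ and $v$ for the position and velocity of the source, and put
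\[
\varrho=Kt^{1/2},\qquad\ell=K^2t^h .
\]

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-0.45,0.45]$ and supported in $(-\frac12,\frac12)$. Let $\vartheta:[0,t]\to[0,1]$ be continuous and zero at both ends, with
\[
\int_0^t(1-\vartheta(r))\,dr\le\min\{t^h,t/K\}.
\]
For each block we draw the following parameters, all independent of each other, of the other blocks and of $W$:
\begin{itemize}
\item $o$ and $u$, uniform on $[0,1]$;
\item a uniform sign $\varsigma$;
\item $\mathsf a_j$ and $\mathsf b_j$, $j\in\mathbb Z$, uniform on $[-1,1]$.
\end{itemize}
Put $\bar v_j=\varrho(j+o)$ and
\[
\chi_j(x)=\chi\Big(\frac{v(x)-\bar v_j}\varrho\Big),\qquad
\Phi_j(r,x)=\frac u\ell\big(y(x)-\bar v_jr-\varsigma\xi(r,x)\big).
\]
On the block $[s,s+t]$ we define
\begin{multline*}
C(s+r,x)=\vartheta(r)\sum_{j\in\mathbb Z}\chi_j(x)\Big\{\varsigma(v(x)-\bar v_j)E(r)\\
+t^{\theta h'}\big(\mathsf a_j\cos\Phi_j(r,x)+\mathsf b_j\sin\Phi_j(r,x)\big)e_{\rm tar}\Big\},
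\end{multline*}
where $e_{\rm tar}$ is the eigenvector of the target. Outside the stages we set $C=0$.

The $\chi_j$ have disjoint supports. Up to constants depending on $K$, the part containing $E$ has size $t^{\theta/2}$ and Lipschitz constant $t^{(\theta-1)/2}$. The other part has size $t^{\theta h'}$ and Lipschitz constant $t^{(\theta-1)h'}$. Both therefore have bounded $\theta$-H\"older norm, and their size tends to zero as $k\to\infty$. So every realization of $C$ satisfies (H3b), and is Lipschitz in $x$ away from time $0$.

Let $X^n$ and $Y^n$ have forces $0$ and $e_1+e_2$, respectively, on $[0,2^{-n}]$, and let both solve \eqref{eq} afterwards. For every realization of $C$ they form approximating sequences. We write $X=X^n$, $Y=Y^n$ and $Z=X-Y$.

Let $\mathcal A_k$ be the event that, at time $2^{-k}$, the component of $Z$ on the source of stage $k$ has norm at least $r_k=4^kt_k^h$. For large $n$ the event $\mathcal A_n$ is sure, since that norm is then of order $2^{-n}$. We will show that
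\begin{equation}\label{summable}
\PP(\mathcal A_k\setminus\mathcal A_{k-1})\le\pi_k\quad(k_0\le k\le n),\qquad\sum_k\pi_k<\infty,
\end{equation}
with $\pi_k$ independent of $n$ and $k_0$. Here $\PP$ averages over both $W$ and the parameters.

\smallskip
\emph{Step 2: one block.} Let $\mathsf y$ be the function in \eqref{fund} for the target. For a block $[s,s+t]$ of stage $k$, put
\[
d_j=\int_0^t\mathsf y'(2^{1-k}-s-r)\,\vartheta(r)\Big[\chi_j(x)e^{i\Phi_j(r,x)}\Big]^{x=X(s+r)}_{x=Y(s+r)}dr .
\]
Call the block \emph{successful} if $|d_j|\ge t/2$ for some $j$. Condition on the noise up to time $s$ and on the parameters of the earlier blocks. We claim that the block is successful with probability at least $\frac1{20}$, provided
\begin{equation}\label{eligible}
|y(Z(s))|\ge2\pi\ell\qquad\text{and}\qquad\|\Pi_2W_A(s)\|\le t^{-1/2}.
\end{equation}
Consider three events, which are conditionally independent.
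\begin{enumerate}
\item Both $v(X(s))$ and $v(Y(s))$ lie within $0.4\varrho$ of the lattice $\{\bar v_j\}$. This depends on $o$ and has probability at least $0.6$.
\item We have $\cos\big(u[y(Z(s))-\varsigma\xi(0,Z(s))]/\ell\big)\le0$. For at least one sign $\varsigma$, the square bracket has modulus at least $2\pi\ell$. For that sign, at least a quarter of the values of $u$ qualify. So the probability is at least $\frac18$.
\item During the block, $v(X)$ and $v(Y)$ stay within $0.05\varrho$ of their initial values, and $\sup_r|M(r)|\le Kt^h$. The source is unforced during the stage, and its state at time $s$ is $O(t^{-1/2})$ by \eqref{eligible}. So this event depends only on the new increments of $W$, and by Doob's and Markov's inequalities it has probability $1-O(1/K)$.
\end{enumerate}
For large $K$, the three events occur together with probability at least $\frac1{20}$. Suppose they do, and let $\bar v_j$ be the lattice point nearest to $v(X(s))$. Then $\chi_j(X)=1$ throughout the block.

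Along $X$, the phase $\Phi_j$ stays within $2/K$ of its initial value. In case (a) this holds because $|\int_0^r(v-\bar v_j)|\le\varrho t=\ell/K$. In cases (b) and (c), Lemma \ref{lem:record} gives
\[
d\big(y-\bar v_jr-\varsigma\xi\big)=(1-\vartheta)(v-\bar v_j)\,dr-\varsigma\,dM,
\]
and each of the two terms contributes at most $Kt^h=\ell/K$.

Since $\mathsf y'=1+O(2^{-k})$, the contribution of $X$ to $d_j$ is
\[
t\big(e^{i\Phi_j(0,X(s))}+O(K^{-1}+2^{-k})\big).
\]
If $Y$ starts near another lattice point, its contribution is zero. Otherwise it has the same form, and by the second event the two unit complex numbers are at least $\sqrt2$ apart. In either case $|d_j|\ge t/2$, which proves the claim.

\smallskip
\emph{Step 3: one stage.} Suppose that $\mathcal A_k$ occurs, and let $z$ be the source component of $Z(2^{-k})$. The source is unforced, so
\[
y(Z(2^{-k}+r))=y(z)+rv(z)+O(r^2\|z\|).
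\]
The modulus of an affine function is at least half its maximum on a quarter of an interval. Hence, at the beginning of at least $N_k/5$ blocks,
\[
|y(Z)|\ge c2^{-k}r_k=c2^kt^h\ge2\pi\ell,
\]
provided $k_0$ is large. These blocks are known at time $2^{-k}$.

Count such a block if it is successful or if the second condition in \eqref{eligible} fails. By Step 2 and Chebyshev's inequality for martingale differences, the count is at least $N_k/200$ outside an event of probability $O(1/N_k)$. The second condition in \eqref{eligible} holds for all $s\le T$ outside an event of probability $O(t^{1/2})$. Outside these two events there are at least $N_k/200$ successful blocks.

Now condition on everything except the coefficients $\mathsf a_j,\mathsf b_j$ of stage $k$. During the stage, these affect neither the source nor the modes in $J$. So all the $d_j$ are fixed, and only finitely many are nonzero. The target velocity of $Z(2^{1-k})$ is a fixed number plus
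\[
\mu_{\rm tar}^\beta\,t^{\theta h'}\sum_{\rm blocks}\sum_j(\mathsf a_j\re d_j+\mathsf b_j\im d_j).
\]
With $N_k/200$ successful blocks, its standard deviation is $\gtrsim t^{\theta h'+1}N_k^{1/2}=2^{-k/2}t^{\theta h'+1/2}$.

A sum of independent uniform variables has a log-concave density. A log-concave density on $\R$ is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}. The target of stage $k$ is the source of stage $k-1$, and $r_{k-1}=2^{O(k)}t_k^h$. Therefore
\[
\PP(\mathcal A_k\setminus\mathcal A_{k-1})\lesssim N_k^{-1}+t_k^{1/2}+2^{O(k)}\,t_k^{\,h-\theta h'-1/2}.
\]
By \eqref{gain} and $t_k=2^{-k^2}$, this proves \eqref{summable}.

\smallskip
\emph{Step 4: conclusion.} Take $k_0$ with $\sum_{k\ge k_0}\pi_k\le\frac12$. Then, for all large $n$,
\[
\PP\big(\|X^n(2^{1-k_0})-Y^n(2^{1-k_0})\|\ge r_{k_0-1}\big)\ge\tfrac12 .
\]
By the reverse Fatou lemma, there is a realization of the parameters for which this probability, taken over $W$ alone, is at least $\frac13$ for infinitely many $n$. Fix the corresponding deterministic drift. Lemma \ref{lem:comp}(i) gives two solutions with the same noise whose distance at time $2^{1-k_0}$ is at least $r_{k_0-1}$ with probability at least $\frac13$.
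\end{proof}

\begin{rmk}
If also $\kappa>0$, the equation of Theorem \ref{thm:nopath} has no strong solution. Indeed, by \eqref{mode} $W$ is a measurable function of $X$, so Theorem \ref{thm:weak} determines the joint law of $(X,W)$. If one solution were a function of $W$, every solution would be the same function of $W$. An example is $\alpha=\frac12$, $\beta=0$, $\theta=\frac34$ and $\frac{11}{16}<\delta<\frac74$.
\end{rmk}

\begin{coro}
Let $\Lambda=(-\Delta)^k$ on $(0,1)^d$, with $k\in\{1,2\}$ and any $d\ge1$, and assume {\rm(H2)}. Weak uniqueness for \eqref{concrete} holds for all drifts satisfying {\rm(H3)} if and only if $\kappa>0$. If $\theta\ne\frac23$ and $\sigma\ne\sigma_*$, pathwise uniqueness holds for all such drifts if and only if
\[
\kappa>0,\qquad\theta>\tfrac23,\qquad\sigma<\sigma_* .
\]
\end{coro}

\begin{proof}
Since $\mu_n\sim n^{2k/d}$, hypothesis (H4) holds. Apply Theorems \ref{thm:weak}, \ref{thm:path}, \ref{thm:noweak} and \ref{thm:nopath}.
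\end{proof}

The examples in the Introduction follow from the same four theorems. For the first, $\Theta>\frac12(1+\theta)$ when $\theta>\frac23$. For the second, $\delta>\frac{d-1}4$, $\kappa=\frac{1+\theta}4-(1-\theta)\delta$, and $\sigma_*=\Theta/2$. Finally, $\Theta>1$ is equivalent to $\theta^2-5\theta+3<0$.

\appendix
\section{A compactness criterion}\label{app}

Let $C$ satisfy (H3b), and fix $x$ and $W$. We call $(X^n)$ an \emph{approximating sequence} for $C$ if each $X^n$ is the process with a progressively measurable force $F^n$, the $F^n$ are uniformly bounded, and
\[
\E\int_0^T\|F^n(s)-C(s,X^n(s))\|\,ds\longrightarrow0 .
\]

\begin{lemma}\label{lem:comp}
{\rm(i)} Let $(X^n)$ and $(Y^n)$ be approximating sequences for the same $C$, $x$ and $W$. Every subsequence of $(X^n,Y^n)$ has a further subsequence that converges in law, in $C([0,T];H)^2$, to a pair of solutions with a common filtered space and Wiener process.

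{\rm(ii)} Let $C$ satisfy {\rm(H3)}, and put
\[
C^R(t,x)=C\Big(t\wedge T,\frac{Rx}{R\vee\|x\|}\Big).
\]
Then $C^R$ satisfies {\rm(H3b)}. Let $X$ be a solution for $C$, and let $\tau\le T$ be a stopping time with $\|X\|\le R$ on $[0,\tau)$. There is an approximating sequence for $C^R$ whose terms equal $X$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
(i) On each band, $\J:L^\infty(0,T;U)\to C([0,T];H)$ is compact by the Arzel\`a--Ascoli theorem. By \eqref{kernel}, $\J$ itself is compact. Hence $X^n-W_A$ and $Y^n-W_A$ lie in a fixed compact set. Regarding $W$ as an element of $C([0,T])^{\mathbb N}$, the triples $(X^n,Y^n,W)$ are tight.

The map $\xi\mapsto\xi-e^{\cdot A}x-\J C(\cdot,\xi)$ is continuous on $C([0,T];H)$. Its values at $X^n$ and at $Y^n$ converge to $W_A$ in probability, because the kernel of $\J$ is integrable. By integration by parts, each coordinate of $W_A$ is a continuous function of $W$. So both components of a limit satisfy the mild equation. The independence of the increments of $W$ from the joint past also passes to the limit.

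(ii) The radial projection onto a ball is $1$-Lipschitz, which gives (H3b). Let $X^n$ be the process with force $C(s,X(s))$ for $s<\tau$ and $C^R(s,X^n((s-1/n)\vee0))$ for $s\ge\tau$. It is defined recursively on intervals of length $1/n$, and it equals $X$ on $[0,\tau]$. The forces are uniformly bounded, so the paths $X^n-W_A$ are equicontinuous. By dominated convergence, $(X^n)$ is an approximating sequence for $C^R$.
\end{proof}

The same delayed scheme, started at time $0$, shows that a solution exists under (H3b).

\end{document}
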